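# The Steinhaus problem for all planar lattices and for generic lattices in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Steinhaus set for a lattice is a set meeting every isometric copy of the lattice in exactly one point. Jackson and Mauldin constructed one for $\mathbb Z^2$. We settle the problem for every lattice of rank two, in every ambient dimension. A Steinhaus set exists unless the lattice is similar to one with a primitive integral form of discriminant $4^k\Delta_0$, where $k\ge1$ and $\Delta_0\equiv5\pmod 8$. We also show that almost every lattice in every dimension has a Steinhaus set.

## 1. Introduction

Let $L\subset\mathbb R^n$ be a lattice, that is, a discrete subgroup of rank $d$ with $1\le d\le n$. A *Steinhaus set for $L$ in $\mathbb R^n$* is a set $S$ with $|S\cap gL|=1$ for every isometry $g$ of $\mathbb R^n$. No measurability is required, and we work in ZFC.

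### Known results

Steinhaus posed the problem for $\mathbb Z^2\subset\mathbb R^2$ in the 1950s. Komjáth [Ko] and Schmerl [Sc2] solved analogous problems for $\mathbb Z$ and for rational spaces such as $\mathbb Q^2$. Jackson and Mauldin [JM1] then solved the original problem affirmatively and pointed out the problem for other lattices and dimensions; see also [JM2, HJL].

Later results on other lattices have been negative. Goldstein observed that $\mathbb Z^d$ has no Steinhaus set for $d\ge4$; the case $\mathbb Z^3\subset\mathbb R^3$ is open [GM]. *Measurable* Steinhaus sets have been ruled out for $\mathbb Z^d$ with $d\ge3$ [KW] and for other integral lattices in those dimensions [MY, CM].

To my knowledge, the square lattice in the plane was the only lattice of rank at least two known to have a Steinhaus set.

### New results

Call a lattice of rank two *arithmetic* if, after rescaling, its squared length is a primitive integral form $ax^2+bxy+cy^2$. Call it *exceptional* if moreover
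$$\Delta:=b^2-4ac=4^k\Delta_0\qquad\text{with } k\ge1,\quad \Delta_0\equiv5\pmod8 .$$

**Theorem A.** *Let $n\ge2$. A lattice of rank two has a Steinhaus set in $\mathbb R^n$ if and only if it is not exceptional.*

Thus the hexagonal lattice has a Steinhaus set. So does the rectangular lattice $\mathbb Z\times\sqrt r\,\mathbb Z$, unless $r=s/t$ in lowest terms with $st=4^j(8l+3)$. The first integers $r$ that fail are $3,11,12,19,27$.

In higher rank, consider the condition

$(*)$ some $v_0\in L$ is orthogonal to no nonzero vector of $L$.

Let $V=\mathbb QL$, and let $\Gamma$ be the group of $\mathbb Q$-linear isometries of $V$. A *common transversal* of several subgroups is a set containing exactly one point of each coset of each of them.

**Theorem B.** *If $L\subset\mathbb R^n$ satisfies $(*)$, then $\Gamma$ is finite. Such an $L$ has a Steinhaus set in $\mathbb R^n$ if and only if the lattices $\gamma L$, $\gamma\in\Gamma$, have a common transversal in $M=\sum_\gamma\gamma L$. In particular, $L$ has a Steinhaus set in each of the following cases:*

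1. *the entries $\langle e_i,e_j\rangle$, $i\le j$, of a Gram matrix of $L$ are linearly independent over $\mathbb Q$;*
2. *$L$ has an orthogonal basis whose squared lengths are linearly independent over $\mathbb Q$.*

Case 1 covers all Gram matrices outside countably many hyperplanes, in every dimension. An explicit example in $\mathbb R^3$ is $\mathbb Z\times2^{1/4}\mathbb Z\times3^{1/4}\mathbb Z$.

We also prove two complements.

**Theorem C.** *Let $1\le d\le n$ and $(d,n)\ne(3,3)$. Then $\mathbb Z^d$ has a Steinhaus set in $\mathbb R^n$ if and only if $d\le2$.*

**Proposition D.** *A Steinhaus set for a lattice of rank at least two is unbounded.*

For measurable sets and $\mathbb Z^2$, Proposition D is due to Croft [Cr] and Beck [Be]. We do not settle the case $\mathbb Z^3\subset\mathbb R^3$, nor the measurable problem in the plane.

### Method

Our extension step resembles the one with which Leonetti [Le, Proposition 2.3] constructs a discontinuous subadditive bijection. He has a small structure on which an explicit map is injective. To attain a missing value, he adjoins a point that is free to move along the fibre over that value. Each possible collision is an algebraic equation in the moving point. It has few solutions unless it is an identity, and examining poles shows that the identities are harmless.

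For $L$ of full rank, a Steinhaus set is a set on which all the quotient maps $\mathbb R^n\to\mathbb R^n/\rho L$, $\rho\in O(n)$, are bijective. The fibres are the copies of $L$. Lemmas 3.1 and 4.3 give a similar dichotomy. The identities come from rational isometries, and we deal with those arithmetically.

Our fibres are countable, so Leonetti's bound of "fewer than continuum many exceptions" is of no use here. We use density zero, which survives only finite unions. Theorem 2.1 shows that finite unions suffice. Its proof parametrises points by algebraic functions of a transcendence basis, a technique from Schmerl's work on colourings [Sc1].

The division into a rational problem and a real problem goes back to [JM1]. We use no result from that paper, so we also obtain a short proof of its main theorem.

## 2. From finite sets to all copies

Let $\mathcal F$ be a countable family of finite subsets of $\mathbb R^n$, each with at least two points. Call a set *safe* if none of its subsets is congruent to a member of $\mathcal F$.

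**Theorem 2.1.** *Let $X\subset\mathbb R^n$ be countable. Suppose that for every finite safe set $P$ there is $x\in X$ such that $P\cup\{x\}$ is safe. Then some safe set meets $gX$ for every isometry $g$.*

*Proof.* Let $F\subset\mathbb R$ be a countable field containing the coordinates of all points of $X$ and of all members of $\mathcal F$. Let $T$ be a transcendence basis of $\mathbb R$ over $F$. By adding rationals to countably many of its elements, we may assume that $T$ is dense.

Call a function on a product of open intervals *algebraic* if it is real-analytic and satisfies a nonzero polynomial equation over $F[t_1,\dots,t_r]$. The analytic functions form an integral domain, so the algebraic ones form a countable ring containing $F$.

**(a)** *If an algebraic function $h$ takes a value $\delta\in F$ at a point whose coordinates are distinct elements of $T$, then $h\equiv\delta$.*

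Otherwise, after cancelling powers of $h-\delta$, we get an equation $Q(t,h(t)-\delta)\equiv0$ over $F$ with $Q(t,0)\not\equiv0$. Evaluating at the given point contradicts algebraic independence.

A *box* is a product $U=I_1\times\dots\times I_r$ of pairwise disjoint bounded open intervals with rational endpoints. Put $U_T=U\cap T^r$. A *family of points* is a set $f(U_T)$, where $f:U\to\mathbb R^n$ has algebraic coordinates. A *family of isometries* is a set $G(U_T)$, where each $G(t)$ is an isometry and the coefficients of $G$ are algebraic.

**(b)** *There are countably many families of isometries, and every isometry belongs to one.*

Countability is clear. The coefficients of a given isometry $g$ are algebraic over $F(t_1,\dots,t_r)$ for some distinct $t_j\in T$. Apply the implicit function theorem to their minimal polynomials. This gives an affine map $G$, depending algebraically on a point of a small box, with $G(t)=g$. By (a), the orthogonality relations hold throughout the box.

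**(c)** *Finitely many families can each be split into finitely many subfamilies, all parametrised by the same box.*

Cut the line at all the endpoints involved, and let $I_1,\dots,I_r$ be the resulting bounded open intervals. No endpoint lies in $T$, so each family splits into families parametrised by products of distinct $I_j$. Add dummy variables for the remaining $I_j$. Since $T$ is dense, this does not change the subfamilies.

**(d)** *Let $f,f':U\to\mathbb R^n$ be algebraic, let $s,s'\in U_T$, and suppose that $|f(s)-f'(s')|^2=\delta\in F$. Then $|f(t)-f'(t')|^2=\delta$ for all $t,t'\in U$ such that $t_j=t'_j$ whenever $s_j=s'_j$.*

Identify the variables $t_j,t'_j$ for those indices $j$. The remaining coordinates of $(s,s')$ are distinct elements of $T$, because the intervals are disjoint. So (a) applies.

Taking $f=f'$ and $t=t'$ in (d) gives $\delta=0$. Hence the squared distance between two distinct points of one family is never in $F$. Therefore *a congruent copy of a member of $\mathcal F$ contains at most one point of each family.*

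**Extension step.** Let $S=\bigcup_{i=1}^m f_i(U_T)$ be safe, and let $G(U_T)$ be a family of isometries. Choose sets $T_j\subset T\cap I_j$ of size $m+1$ and a point $t^0\in\prod T_j$. The set
$$P=\Big\{f_i(t):1\le i\le m,\ t\in\prod T_j\Big\}$$
is finite and safe. The hypothesis, applied to $G(t^0)^{-1}P$, gives $x\in X$ such that $P\cup\{G(t^0)x\}$ is safe. Put $f_0(t)=G(t)x$. We claim that $S\cup f_0(U_T)$ is safe.

Otherwise it contains a copy of a member of $\mathcal F$. This copy has the form $\{f_i(s^i):i\in J\}$, with distinct points, where $J\subset\{0,\dots,m\}$ and $s^i\in U_T$. For each $j$, choose an injection of $\{s^i_j:i\in J\}$ into $T_j$, sending $s^0_j$ to $t^0_j$ if $0\in J$. These injections turn each $s^i$ into a point $t^i\in\prod T_j$. By (d), the points $f_i(t^i)$ have the same pairwise distances as the points $f_i(s^i)$. They lie in the safe set $P\cup\{G(t^0)x\}$, a contradiction.

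By (c) and repeated use of this step, any safe finite union of point families extends to another that meets $gX$ for all $g$ in a given family of isometries. Start with the empty set and treat the countably many families in (b) in turn. The union of the resulting chain is safe and meets every $gX$. ∎

The hypothesis of Theorem 2.1 is trivial when $P$ meets $X$. In the applications we therefore assume $P\cap X=\emptyset$.

## 3. Proof of Theorem B

"Almost all $v\in L$" means all but a set of density zero. The zero set of a nonzero polynomial has density zero, whereas a coset of a sublattice of finite index does not.

We use Hilbert's irreducibility theorem in the following form ([Co]; [Se, §§9.1, 13.1]). If $Y$ is an irreducible $\mathbb Q$-variety and $\pi:Y\to\mathbb A^d$ is dominant and generically finite of degree at least $2$, then $\pi(Y(\mathbb Q))\cap\mathbb Z^d$ has density zero.

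**Lemma 3.1.** *Assume $(*)$. Then $\Gamma$ is finite. For each $c\in\mathbb R^n$, almost all $v\in L$ have the following property: if $w\in M$ and $|w|=|v-c|$, then $c\in M$ and $w=\gamma(v-c)$ for some $\gamma\in\Gamma$.*

*Proof.* Use coordinates in which $L=\mathbb Z^d$. Expand the coefficients of the equation $|w|^2=|v-c|^2$ in a basis of their $\mathbb Q$-span. For rational $v,w$ the equation becomes a system
$$q(w)=q_c(v).\tag{1}$$
Here $q$ is a tuple of rational quadratic forms, and $q_c-q$ is a tuple of rational polynomials of degree at most one.

*Generic finiteness.* For rational $y$, the equation $dq_{v_0}(y)=0$ means $\langle v_0,y\rangle=0$. By $(*)$, $dq_{v_0}$ has rank $d$. Hence $Z=\{w\in\mathbb C^d:\operatorname{rank}dq_w<d\}$ has dimension less than $d$.

A nonzero $d\times d$ minor of $dq$ is the leading part of the corresponding minor of $dq_c$. So the image of $q_c$ has dimension $d$. For $v$ outside a proper subvariety we therefore have $q_c(v)\notin q(Z)$. For such $v$, the complex solutions $w$ of (1) are isolated, and hence finite in number.

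Apply this with $c=0$ to a point $v$ with algebraically independent coordinates. The points $\gamma v$, $\gamma\in\Gamma$, are distinct solutions of (1). So $\Gamma$ is finite, and $NM\subset\mathbb Z^d$ for some integer $N\ge1$.

*Few solutions, or an identity.* Decompose the variety (1) into $\mathbb Q$-irreducible components and project them to $v$. Components that are not dominant account for a set of $v$ of density zero. By Hilbert's theorem, so do the rational points on dominant components of degree at least two.

Over a dense open set, each remaining component is the graph of a rational map $w=\phi(v)$, defined over $\mathbb Q$, for which (1) is an identity.

*Poles.* Suppose that $\phi$ is not polynomial. Write a non-polynomial coordinate of $N\phi$ as $A/B$, with coprime $A,B\in\mathbb Z[v]$. We may assume that $B$ involves $v_d$. Put $v'=(v_1,\dots,v_{d-1})$. By Gauss's lemma and the Euclidean algorithm, the ideal $(A,B)\subset\mathbb Z[v]$ contains a nonzero polynomial $C(v')$.

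If $\phi(v)\in M$, then $B(v)$ divides $C(v')$. Discard those $v'$ at which $C$, or the leading coefficient of $B$ in $v_d$, vanishes. For any other $v'$ with coordinates at most $R$ in absolute value, $C(v')$ has $O(R^{1/2})$ divisors. This leaves $O(R^{1/2})$ choices of $v_d$. So $\phi(v)\in M$ only on a set of density zero.

*The remaining identities.* If $\phi$ is polynomial, the identity $|\phi(v)|=|v-c|$ forces it to have degree at most one. Write $\phi(v)=\gamma v+b$. Comparing quadratic terms gives $\gamma\in\Gamma$. Substituting $v=-\gamma^{-1}b$ gives $c=-\gamma^{-1}b$. Thus $w=\gamma(v-c)$. If $w\in M$, then $c=v-\gamma^{-1}w\in M$, since $\Gamma$ preserves $M$. ∎

**Proof of Theorem B.** If $S$ is a Steinhaus set, then $S\cap M$ is a common transversal.

Conversely, suppose that a common transversal exists. The maps $x\mapsto\gamma x+m$, with $\gamma\in\Gamma$ and $m\in M$, permute the common transversals. Let $\mathcal F$ consist of the finite subsets of $M$ that lie in no common transversal. These have at least two points. They include every pair $\{0,\ell\}$ with $0\ne\ell\in L$, so a safe set meets each copy of $L$ at most once. It remains to verify the hypothesis of Theorem 2.1 for $X=L$.

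Let $P$ be finite, safe and disjoint from $L$. Then $P\cap M$ lies in a common transversal $W$. Let $b$ be the point of $W\cap L$. For every $v\in b+\bigcap_\gamma\gamma L$, the set
$$W_v=(W\setminus\{b\})\cup\{v\}$$
is a common transversal containing $P\cap M$.

Choose such a $v$ that satisfies Lemma 3.1 for every $c\in P$, and also satisfies
$$|\gamma(v-c)-\gamma'(v-c')|\ne|c-c'|\qquad(c,c'\in P\cap M;\ \gamma\ne\gamma'\text{ in }\Gamma).\tag{2}$$
This is possible because each equality excluded by (2), when squared, is a polynomial equation with nonzero quadratic part $|(\gamma-\gamma')v|^2$.

Suppose that $P\cup\{v\}$ is not safe. Then some distance-preserving map $h$ takes a set $P'\cup\{v\}$, with $P'\subset P$, onto a member of $\mathcal F$. By Lemma 3.1, each $c\in P'$ lies in $M$, and $h(v)-h(c)=\gamma_c(v-c)$ for some $\gamma_c\in\Gamma$. By (2), all the $\gamma_c$ equal a single $\gamma$. So the image of $h$ lies in the common transversal $h(v)+\gamma(W_v-v)$, a contradiction.

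In case 1, take $v_0=e_1$. Each $\gamma\in\Gamma$ preserves all products $v_iv_j$ of coordinates, so $\gamma=\pm1$. In case 2, take $v_0=\sum e_i$. Each $\gamma$ preserves every $v_i^2$, so it is diagonal with entries $\pm1$. In both cases $M=L$, and $\{0\}$ is a common transversal. ∎

## 4. Proof of Theorem A

### 4.1. Non-arithmetic lattices

Suppose that a lattice of rank two fails $(*)$. Then it contains nonzero orthogonal vectors $e_1,e_2$, and $e_1+e_2$ is orthogonal to some nonzero rational combination of them. Hence $|e_1|^2/|e_2|^2\in\mathbb Q$, and the lattice is arithmetic.

So a non-arithmetic $L$ satisfies $(*)$. The only rotations in $\Gamma$ are $\pm1$: any other rotation $\gamma$ would give a nonzero vector $\gamma v_0-\gamma^{-1}v_0\in V$ orthogonal to $v_0$. Thus the orbit of $L$ under $\Gamma$ is $\{L,L'\}$, possibly with $L=L'$.

These two lattices have the same index in $M=L+L'$, and every coset of one in $M$ meets every coset of the other. Pair off the cosets and choose a point in each of the paired intersections. This is a common transversal, so Theorem B applies.

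### 4.2. Arithmetic lattices: notation

From now on $L$ is arithmetic. After a similarity,
$$L=\mathbb Za+\mathbb Z\tfrac{b+\sqrt\Delta}{2}\subset K=\mathbb Q(\sqrt\Delta)\subset\mathbb C=\mathbb R^2\subset\mathbb R^n .$$
Let $O$ be the ring of integers of $K$, let $\Delta_K$ be its discriminant, and let $\operatorname{Nm}z=z\bar z$. A subscript $p$ denotes completion at the prime $p$, and $\nu$ is the valuation on $\mathbb Q_p$.

If $p$ splits, we identify $K_p$ with $\mathbb Q_p^2$, so that $O_p=\mathbb Z_p^2$ and $\operatorname{Nm}(x,y)=xy$. Otherwise $K_p$ is a field.

The $O_p$-module $O_pL_p$ has a generator $\alpha_p\in L_p$. In the field case, take an element of least valuation. In the split case, take an element whose two coordinates both have least valuation; one exists because a group is not the union of two proper subgroups. Since $1\in\alpha_p^{-1}L_p\subset O_p$, we get
$$L_p=\alpha_pR_p,\qquad R_p=\mathbb Z_p+p^{k_p}O_p,\qquad [OL:L]=\prod_p p^{k_p},$$
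for integers $k_p\ge0$, almost all zero.

The norm form on $R_p$ is primitive and has discriminant $p^{2k_p}\Delta_K$. It is equivalent to a scalar multiple of $ax^2+bxy+cy^2$, and the scalar is a unit by primitivity. Hence $\nu(\Delta)=2k_p+\nu(\Delta_K)$. Also, $2$ is inert exactly when $\Delta\in5\,\mathbb Q_2^{\times2}$, and then $\Delta_K$ is odd. Therefore
$$L\text{ is exceptional}\iff 2\text{ is inert in }K\text{ and }k_2\ge1 .$$

### 4.3. Exceptional lattices have no Steinhaus set

We use the classical sum argument against complete mappings of cyclic 2-groups [HP]. Loukaki and Spyridakis [LS] show that this obstruction governs common transversals of three subgroups in general.

Let $k=k_2\ge1$. Choose $\theta\in O$ with residue in $\mathbb F_4\setminus\mathbb F_2$, and put $u=\bar\theta/\theta$. Then $|u|=1$, and $1,u,u^2$ reduce to the three nonzero elements of $O_2/2O_2=\mathbb F_4$.

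A Steinhaus set would give a common transversal $W$ of $L,uL,u^2L$ in their sum $E$. We have $E_2=\alpha_2O_2$. Map $E$ to
$$G=O_2/2^kO_2\cong(\mathbb Z/2^k)^2$$
by $x\mapsto x/\alpha_2$, and let $\sigma\in G$ be the sum of the images of the points of $W$.

For $j=0,1,2$, the group $G/\langle u^j\rangle$ is cyclic of order $2^k$, and it is the 2-primary part of $E/u^jL$. So $W$ covers each of its elements the same odd number of times. Hence $\sigma$ has order exactly two in $G/\langle u^j\rangle$.

It follows that $2\sigma\in\langle1\rangle\cap\langle u\rangle=0$. But the elements of $G$ killed by $2$ are $0$ and the three elements $2^{k-1}u^j$. So $\sigma\in\langle u^j\rangle$ for some $j$, a contradiction.

### 4.4. Local constructions

Assume from now on that $L$ is not exceptional. For each $p$ we define a set $D_p\subset K_p$. Write $k=k_p$.

If $p$ does not split, $D_p$ is the complement of the compact set $\bigcup_{\operatorname{Nm}u=1}uR_p\subset O_p$.

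If $p$ splits, $D_p$ consists of the pairs $(x,y)$ with $xy\ne0$ that satisfy one of the following:

* (i) $\nu(x)+\nu(y)<0$;
* (ii) $\nu(x)$ is odd, $\nu(y)$ is even, and $\nu(x)+\nu(y)<2k$.

In both cases $D_p$ is open, $D_p=-D_p$, and
$$D_p\cap uR_p=\emptyset\quad\text{whenever }\operatorname{Nm}u=1.\tag{3}$$
To check (3) in the split case, note that $R_p=\{(x,y)\in\mathbb Z_p^2:x\equiv y \bmod p^k\}$. On this set $\nu(xy)$ is nonnegative, and it is even whenever it is less than $2k$.

**Lemma 4.1.**

(a) *There is a subset of $O_p$ of size $p^k$ whose nonzero differences lie in $D_p$.*

(b) *Let $I\supset O_p$ be a fractional $O_p$-ideal, and let $I'=\mathfrak p^{-1}I$ for a prime $\mathfrak p$ over $p$. There is $C\subset I'$, with $0\in C$ and $|C|=[I':I]$, such that $z+c-c'\in D_p$ whenever $c\ne c'$ lie in $C$ and $z\in(I\cap D_p)\cup\{0\}$.*

*Proof.* **Non-split $p$.** For (b), any set of representatives of $I'/I$ containing $0$ works, since $z+c-c'\notin I\supset O_p$.

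Part (a) is trivial if $k=0$. Otherwise $p$ is ramified, or it is odd and inert. In the first case let $\beta$ be a uniformiser. In the second let $\beta$ be a unit whose norm is a nonresidue modulo $p$. For every $u$ of norm one, $u$ and $\beta$ are linearly independent in $O_p/pO_p$, so they form a $\mathbb Z_p$-basis of $O_p$. Thus, for $t\in\mathbb Z$, we have $t\beta\in uR_p=u\mathbb Z_p+p^kO_p$ only if $p^k\mid t$. Take $\{t\beta:0\le t<p^k\}$.

**Split $p$.** We use a variant of van der Corput's digit reversal. For (a), take the points
$$\sum_{j=0}^{k-1}t_j\,\big(p^{2j+1},\,p^{2k-2-2j}\big),\qquad 0\le t_j<p.$$
Suppose two digit sequences differ first at $j$ and last at $j'$. The coordinates of the difference then have valuations $2j+1$ and $2k-2-2j'$, so (ii) holds.

For (b), suppose that $I'$ enlarges the first factor of $I$ from $p^{i+1}\mathbb Z_p$ to $p^i\mathbb Z_p$. Then $i<0$. Put
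$$e=\begin{cases}2k-1-i&\text{if $i$ is odd},\\ -1-i&\text{if $i$ is even},\end{cases}\qquad C=\{t(p^i,p^e):0\le t<p\}.$$
Since $e\ge0$, we have $C\subset I'$. Write $z=(x,y)$ and $z+c-c'=(x',y')$. Then $\nu(x)>i$, so $\nu(x')=i$. There are three cases.

* If $z=0$, then $(x',y')$ satisfies (ii) for odd $i$ and (i) for even $i$.
* Let $z\in D_p$ and let $i$ be odd. Then $\nu(y)\le2k-1-\nu(x)<e$, so $\nu(y')=\nu(y)$. Whichever of (i) and (ii) holds for $z$ also holds for $(x',y')$.
* Let $z\in D_p$ and let $i$ be even. Under (i) we have $\nu(y)<e$. Under (ii), $\nu(y)$ is even while $e$ is odd. In either case $\nu(y)\ne e$, so $\nu(y')\le e$, and $(x',y')$ satisfies (i).

If $I'$ enlarges the second factor, interchange the two coordinates and interchange "odd" and "even". ∎

### 4.5. Blocks

Say that $\delta\in K$ is *good at $p$* if $\delta/\alpha_p\in D_p$, and *good* if it is good at some prime.

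A good $\delta$ does not have the length of any vector of $L$. Indeed, otherwise $\delta\in uL$ for some $u\in K$ of norm one, contrary to (3). In particular, $\delta\ne0$.

Let $\mathfrak a\supset L$ be a fractional $O$-ideal. A *block in $\mathfrak a$* is a set of $[\mathfrak a:L]$ points of $\mathfrak a$ whose nonzero differences are all good.

**Lemma 4.2.** *There is a block in $OL$. If $\mathfrak a\subset\mathfrak a'$, every block in $\mathfrak a$ is contained in a block in $\mathfrak a'$.*

*Proof.* We use two facts: the sets $D_p$ are open, and a fractional ideal is dense in the product of any finitely many of its completions.

For each $p$ with $k_p>0$, let $A_p$ be the set from Lemma 4.1(a). Approximate each tuple in $\prod_p\alpha_pA_p$ closely by an element of $OL$. The resulting $\prod p^{k_p}$ points form a block.

For the second assertion we may assume that $\mathfrak a'=\mathfrak p^{-1}\mathfrak a$, with $\mathfrak p$ a prime over $p$. Let $B$ be a block in $\mathfrak a$. For each nonzero difference of $B$ that is not good at $p$, fix another prime at which it is good.

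Take $C$ from Lemma 4.1(b), with $I=\alpha_p^{-1}\mathfrak a_p$. For $c\in C$, choose $\tilde c\in\mathfrak a'$ close to $\alpha_pc$ at $p$ and close to $0$ at the other fixed primes. Take $\tilde0=0$.

Consider $\delta+\tilde c-\tilde c'$, where $\delta\in B-B$ and $c\ne c'$. If $\delta$ is zero or good at $p$, this element is good at $p$ by Lemma 4.1(b). Otherwise it is good at the prime fixed for $\delta$. So the points $b+\tilde c$, with $b\in B$ and $c\in C$, have pairwise good differences. They form a block in $\mathfrak a'$ containing $B$. ∎

### 4.6. Collisions with points outside $K$

**Lemma 4.3.** *If $c\in\mathbb R^n\setminus K$, then $|v-c|^2\notin\operatorname{Nm}(K)$ for almost all $v\in L$.*

*Proof.* Let $c_0$ be the projection of $c$ to $\mathbb C$, so that $|v-c|^2=|v-c_0|^2+h$ with $h\ge0$. If the points $v\in L$ for which this number is rational are collinear, we are done.

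Otherwise, subtracting the values at three non-collinear points shows that $c_0$ has rational inner products with a $\mathbb Q$-basis of $K$. Thus $c_0\in K$ and $h\in\mathbb Q$. Since $c\notin K$, we have $h\ne0$.

Let $p$ be an odd inert prime, so large that $L_p=O_p$, $c_0\in O_p$ and $h\in\mathbb Z_p^\times$. The norm map $(O/p^2O)^\times\to(\mathbb Z/p^2)^\times$ is surjective, with fibres of size $p(p+1)$. So $\operatorname{Nm}(v-c_0)+h$ has valuation exactly one for $(p-1)p(p+1)$ of the $p^4$ classes $v\in L/p^2L$. For these $v$ it is not a norm, because nonzero norms have even valuation at $p$.

By the Chinese remainder theorem, the set of $v$ for which it is a norm has upper density at most $\prod_p\big(1-(p^2-1)/p^3\big)$. This product is zero, since $\sum1/p$ over the inert primes diverges. ∎

### 4.7. Conclusion of the proof

Let $\mathcal F$ consist of the finite subsets of $K$ that are not congruent to a subset of a block. These have at least two points. They include all pairs $\{0,\ell\}$ with $0\ne\ell\in L$. So it again suffices to verify the hypothesis of Theorem 2.1 for $X=L$.

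Let $P\subset\mathbb R^n$ be finite, safe and disjoint from $L$. Some isometry $\psi$ of $\mathbb C$ maps $P\cap K$ into a block $B$. We may assume that $\psi(K)=K$. Indeed, if $|P\cap K|\le1$, take a translation by an element of $K$. Otherwise $\psi(z)=\lambda z+\mu$ or $\lambda\bar z+\mu$ maps two points of $K$ into $K$, which forces $\lambda,\mu\in K$.

Now $\psi(L)$ is a coset of a lattice $L'\subset K$ congruent to $L$. By Lemma 4.2, we may assume that $B$ is a block in an ideal $\mathfrak a$ containing $\psi(L)$. The points of $B$ are distinct modulo $L'$, because their differences are good. Moreover,
$$|B|=[\mathfrak a:L]=[\mathfrak a:L'].$$
So $B$ contains a point $\psi(v_1)$ with $v_1\in L$. This point is not in $\psi(P\cap K)$, because $P\cap L=\emptyset$.

Since the sets $D_p$ are open, there is an integer $N\ge1$ such that replacing $\psi(v_1)$ by $\psi(v)$ gives a block for every $v\in v_1+NL$. For all these $v$, the set $(P\cap K)\cup\{v\}$ is safe. By Lemma 4.3, one of them satisfies
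$$|v-c|^2\notin\operatorname{Nm}(K)\qquad\text{for all }c\in P\setminus K .$$

A copy of a member of $\mathcal F$ inside $P\cup\{v\}$ must contain $v$, and all its squared distances are norms. It would therefore lie in $(P\cap K)\cup\{v\}$, which is impossible. So $P\cup\{v\}$ is safe, and Theorem A follows. ∎

## 5. The complements

### Proof of Theorem C

Existence for $d\le2$ follows from Theorems A and B.

A Steinhaus set in $\mathbb R^n$ restricts to one in any subspace containing the lattice. For $d\ge4$ we recall Goldstein's argument [GM]. A point of $\mathbb Z^d$ and a point of $\mathbb Z^d+(\frac12,\frac12,\frac12,\frac12,0,\dots,0)$ have positive integral squared distance. By the four-square theorem they lie in a common copy of $\mathbb Z^d$.

It remains to rule out a Steinhaus set $S$ for $\mathbb Z^3$ in $\mathbb R^4$. Let $H=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$ be the ring of Hurwitz quaternions, and put
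$$\beta(x,y)=2\langle x,y\rangle=|x|^2+|y|^2-|x-y|^2\in\mathbb Z .$$
We use three elementary facts.

* The elements of even squared length form a subgroup $H_0$ of index four. Its nonzero classes are represented by the units $1$ and $(\pm1+i+j+k)/2$.
* The integer $\beta(x,y)$ is odd exactly when $x$ and $y$ lie in distinct nonzero classes.
* An element whose squared length is divisible by four lies in $2H$.

Let $A=S\cap H$. For each unit $e$ and each $m\in\mathbb Z$, the set $\{x\in H:\beta(x,e)=m\}$ is a copy of $\mathbb Z^3$. Hence
$$\beta(A,e)=\mathbb Z\quad\text{for every unit }e.\tag{4}$$
It follows that $A$ meets at least three classes modulo $H_0$. Otherwise $A$ would lie in two classes differing by a unit $e$, and $\beta(\cdot,e)$ would have constant parity on $A$.

By the three-square theorem, the squared distance between distinct points of $A$ has the form $4^a(8b+7)$. Let $x\ne x'$ be points of $A$ in the same class. Then $x-x'=2^a\eta$ with $a\ge1$ and $\eta\in H\setminus H_0$.

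Since $A$ meets two other classes, we can choose $y\in A$ such that $\delta=x'-y$ lies in a nonzero class different from that of $\eta$. Then
$$|x-y|^2-|x'-y|^2=2^a\beta(\delta,\eta)+4^a|\eta|^2$$
has 2-adic valuation exactly $a$. Both squared distances on the left are odd, so both are $7$ modulo $8$. Therefore $a\ge3$.

So $\beta(\cdot,1)$ is constant modulo $8$ on the part of $A$ in each class. It takes at most four values modulo $8$ on $A$, contradicting (4). ∎

### Proof of Proposition D

We may assume that $n=d\ge2$. Suppose that $S$ is a bounded Steinhaus set. Let $\mathfrak m$ be an invariant mean on the discrete abelian group $\mathbb R^d$. For a bounded function $\varphi$ with bounded support, put
$$I(\varphi)=\mathfrak m\Big(x\mapsto\sum_{z\in\mathbb Z^d}\varphi(x+z)\Big).$$
This functional is linear, positive and translation invariant, and $I(1_{[0,1)^d})=1$. So it agrees with the integral on Riemann integrable functions. By the Riesz representation theorem, there is a compactly supported measure $\mu$ with $\int\varphi\,d\mu=I(\varphi1_S)$ for all continuous $\varphi$.

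Let $\Lambda$ be a rotation of $L$, with half-open fundamental parallelepiped $\Pi$. Since $S$ is bounded, it splits into finitely many pieces that can be translated by vectors of $\Lambda$ to partition $\Pi$. Hence $\int\varphi\,d\mu=\int_\Pi\varphi$ for every continuous $\Lambda$-periodic $\varphi$.

It follows that $\hat\mu(0)\ne0$, while $\hat\mu(\xi)=0$ whenever $|\xi|$ is the length of a nonzero vector of the dual lattice $L^*$. On a line through the origin, $\hat\mu$ is a nonzero entire function of exponential type. By Jensen's formula it has $O(R)$ zeros in $[-R,R]$.

On the other hand, a rank-two sublattice of $L^*$ has $\gg R^2$ points of length at most $R$. Only $O(R^{2/3})$ of them lie on any one circle about the origin [Ja]. This gives $\gg R^{4/3}$ zeros, a contradiction. ∎
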